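\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Hp}{\op H_{\perp}}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\dsum}{dsum}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rot}{Rot}
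\DeclareMathOperator{\poly}{poly}

\title{Decoding Ta-Shma's Codes from the Last Step of the Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ta-Shma [STOC 2017] constructed explicit $\eps$-balanced binary codes whose rate
$\eps^{2+o(1)}$ comes close to the Gilbert--Varshamov bound. Jeronimo, Quintana,
Srivastava and Tulsiani [FOCS 2020] showed that such codes can be decoded up to half
their minimum distance in polynomial time. Their decoder uses the Sum-of-Squares
hierarchy, and later ones use either this hierarchy or a regularity lemma for tensors.

We give a short proof of their theorem. The decoder forms one symmetric matrix from the
received word, diagonalizes it, and list decodes each eigenvector in the base code,
which we take to be a concatenated Reed--Solomon code. For block length $N$ we obtain:
\begin{itemize}
\item deterministic unique decoding in time $N^{O(1)}$, with no hidden dependence on
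$\eps$, at rate $\eps^{2+\beta}$ for Ta-Shma's original value
$\beta=O((\log\log(1/\eps)/\log(1/\eps))^{1/3})$;
\item list decoding in the same time up to radius $1/2-\eps^{\Omega(\beta^2)}$, for
this and for larger values of $\beta$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

A binary linear code is $\eps$-balanced if all its non-zero codewords have relative
weight in $[1/2-\eps/2,\,1/2+\eps/2]$. A random linear code of rate $\Omega(\eps^2)$ has
this property, which is the low-rate case of the Gilbert--Varshamov bound.
Ta-Shma~\cite{TS17} came within a factor $\eps^{o(1)}$ of this rate with an explicit
construction, and Jeronimo, Quintana, Srivastava and Tulsiani~\cite{JQST20} gave the
first efficient decoder for it. A coordinate of Ta-Shma's code is the sum of the bits of
a base codeword along a walk, and the known decoders approximately solve the resulting
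XOR instance of large arity. This suggests the following question.
\begin{center}
\emph{How much of the walk does a decoder need to understand?}
\end{center}
We show that the last step is enough. This leads to a short proof of the main theorem
of~\cite{JQST20}, in the following stronger form. Throughout the paper, the constants
in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless they carry a subscript.

\begin{theorem}[Unique Decoding]\label{thm:main}
For each sufficiently small $\eps>0$ and infinitely many $N$, there is an explicit
binary linear Ta-Shma code $\Cc\subseteq\F_2^N$ such that
\begin{enumerate}[(i)]
\item $\Cc$ is $\eps$-balanced, and so has distance at least $1/2-\eps/2$;
\item $\Cc$ has rate at least $\eps^{2+\beta}$, where
$\beta=O\big((\log\log(1/\eps)/\log(1/\eps))^{1/3}\big)$;
\item a deterministic algorithm decodes $\Cc$ up to half its minimum distance in time
$N^{O(1)}$.
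\end{enumerate}
\end{theorem}

Theorem~1.1 of~\cite{JQST20} asserts this with $\beta=O((\log(1/\eps))^{-1/6})$ and time
$N^{O_{\eps,\beta}(1)}$, and also with any constant $\beta>0$ and time
$(\log(1/\eps))^{O(1)}\cdot N^{O_\beta(1)}$. Theorem~\ref{thm:main} implies both
assertions, since our $\beta$ is below either value once $\eps$ is small. We deduce it
from a list decoding result.

\begin{theorem}[List Decoding]\label{thm:list}
Let $\eps>0$, and let $s\ge 8$ be an integer with $s^3\log s\le\frac12\log(1/\eps)$. For
infinitely many $N$, there is an explicit binary linear Ta-Shma code
$\Cc\subseteq\F_2^N$ such that
\begin{enumerate}[(i)]
\item $\Cc$ is $\eps$-balanced;
\item $\Cc$ has rate at least $\eps^{2+O(1/s)}$;
\item a deterministic algorithm lists all codewords within distance
$1/2-2\eps^{1/(4s^2)}$ of a given word in time $N^{O(1)}$.
\end{enumerate}
\end{theorem}

For the codes of Theorem~\ref{thm:main} this radius is at least
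$1/2-2^{-\Omega((\log(1/\eps))^{1/3})}$, so the gentle list decoding theorem
\cite[Theorem~1.2]{JQST20} follows as well.

Apart from textbook linear algebra and probability, the proof uses three published
results: the Gabber--Galil expanders, the small-bias sets of Alon, Goldreich, H{\aa}stad
and Peralta, and Sudan's algorithm for Reed--Solomon codes. They are stated in
Appendix~\ref{app:explicit}. Everything else is proved here, including Ta-Shma's bound
on the bias.

\medskip\noindent\textbf{Known decoders.}\enspace
The decoder of~\cite{JQST20} builds on the Sum-of-Squares framework of Alev et
al.~\cite{AJQST20}. It modifies the walks to make them splittable, and applies the
framework recursively to a cascade of intermediate codes. Jeronimo, Srivastava and
Tulsiani~\cite{JST21} replaced this by an algorithmic weak regularity lemma for
splittable tensors, obtaining randomized time $\widetilde O_\eps(N)$. Blanc and
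Doron~\cite{BD22} applied that method to other codes of higher rate. Richelson and
Roy~\cite{RR23} used semidefinite hierarchies to list decode Ta-Shma's original code up
to the Johnson bound. See~\cite{Dor24} for a survey. On the side of constructions,
Hsieh, Mohanty and Zhang~\cite{HMZ26} recently gave simpler codes of rate
$\eps^{2+o(1)}$, with a larger $o(1)$ term than Theorem~\ref{thm:main} allows.

Our decoder has no semidefinite program, regularity decomposition, recursion or
enumeration over a net, and it does not need splittability. In exchange, it matches
neither the near-linear time of~\cite{JST21} nor the radius of~\cite{RR23}. It also asks
more of the base code, which must be list decodable and not just uniquely decodable.

\medskip\noindent\textbf{Sources of the ideas.}\enspace
Pairing XOR constraints that share variables and applying Cauchy--Schwarz is a standard
step in the refutation of random constraint satisfaction problems
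(e.g.,~\cite{AOW15}). Kolla~\cite{Kol11} used eigenspaces to solve instances of arity
two on expanders. Our Lemma~\ref{lem:eigen} is a variant of the local-to-global argument
of Barak, Raghavendra and Steurer~\cite{BRS11}. It is closest to the versions of Buhai,
Hua, Steurer and V\'ari-Kakas~\cite{BHSV25} and of Anderson, Hopkins, Rajaraman and
Steurer~\cite{AHRS25}; the latter paper shows that a signing of an expander has few
large eigenvalues. The base code and its decoder follow the treatment of concatenated
codes by Guruswami and Sudan~\cite{GS00}, and Section~\ref{sec:parity} is Ta-Shma's
argument. As in~\cite{JQST20}, we obtain unique decoding from list decoding. The
contribution of this paper is the observation that these tools, applied to a single step
of the walk, already decode the whole code.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Codes}

Logarithms are to base $2$, and $\Delta$ denotes relative Hamming distance. For
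$z\in\F_2^n$ we write $\chi_z(v)=(-1)^{z_v}$ and $\bias(z)=|\E_v\chi_z(v)|$, and we let
$\hat z=\chi_z/\sqrt n$ be the corresponding unit vector. Thus
$\E_v\chi_z(v)\chi_{z'}(v)=1-2\Delta(z,z')$. The bias of a linear code is the largest
bias of a non-zero codeword, so $\eps$-balanced means bias at most $\eps$. A code of
length $N$ is \emph{explicit} if a generator matrix can be computed deterministically in
time $N^{O(1)}$.

\subsection{Linear Algebra Conventions}

We use the standard inner product on $\R^n$, with basis vectors $e_1,\dots,e_n$. For
matrices, $\norm{\cdot}$ is the operator norm, $\norm{\cdot}_F$ is the Frobenius norm,
and $\preceq$ is the positive semidefinite (PSD) order. The matrix $\op J$ has all
entries equal to $1/n$. A regular graph $G$ has normalized adjacency matrix $\op A_G$,
and $\sigma_2(G)=\norm{\op A_G-\op J}$.

An orthonormal basis $f_1,\dots,f_n$ \emph{$\eta$-diagonalizes} a symmetric matrix
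$\op M$ if $\sum_{i\ne j}\ip{f_i}{\op Mf_j}^2\le\eta^2$. An eigenbasis has $\eta=0$. We
allow $\eta>0$ only so that the decoder can work with rational numbers
(Fact~\ref{fact:jacobi}).

\section{Proof Overview}\label{sec:overview}

Let $y$ be the codeword obtained from a base codeword $z$, and let $\tilde y$ be a
received word having correlation $\gamma$ with $y$. For unique decoding, $\gamma$ is
roughly $1/2$ or more.

\paragraph{Cancelling the prefix.}
Take two walks that agree except in the last step, and that end at $u$ and $u'$. The
corresponding bits of $y$ add up to $z_u+z_{u'}$. The same sums computed from $\tilde y$
form a 2-XOR instance on an expander. By Cauchy--Schwarz, its matrix $\op M$ satisfies
$\ip{\hat z}{\op M\hat z}\ge\gamma^2$. The length of the walk plays no further role.

\paragraph{Finding a correlated vector.}
A signed expander has few large eigenvalues, so $\hat z$ cannot be spread thinly over
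all the eigenvectors of $\op M$. We show directly that some eigenvector has correlation
about $\gamma^4$ or more with $\hat z$. There are only $n$ eigenvectors, and we try all
of them.

\paragraph{Finishing in the base code.}
A correlation of $\gamma^4$ is too weak for a unique decoder, but it is enough for a
list decoder. Ta-Shma's construction tolerates a base code of rate $\eps^{o(1)}$, so a
classical list decodable code of poor rate can serve as the base code.

\section{Ta-Shma's Construction}\label{sec:construction}

\subsection{The $s$-wide Replacement Product}

Let $D=\F_2^\ell$. The \emph{outer graph} $G$ on $V=[n]$ joins $v$ to $\pi_g(v)$ for
each label $g\in D$. Here the $\pi_g$ are permutations of $V$, and
$\pi_g^{-1}=\pi_{\varphi(g)}$ for an involution $\varphi$ of $D$; that is, $G$ is
locally invertible. The \emph{inner graph} $H$ is the Cayley graph of $D^s$ with a
multiset $S$ of generators. We write $h=(h_0,\dots,h_{s-1})$ for its vertices and read
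the indices modulo $s$. The permutation $\Rot_i$ of $V\times D^s$ replaces $v$ by
$\pi_{h_i}(v)$ and $h_i$ by $\varphi(h_i)$, and leaves the other coordinates of $h$
unchanged.

\begin{definition}[Ta-Shma Code~\cite{TS17}]\label{def:code}
Let $t\ge1$ and $W=V\times D^s\times S^t$. An element
$w=(v_0,h^0,a_0,\dots,a_{t-1})$ of $W$ describes the walk
\[
(v_{i+1},h^{i+1})=\Rot_i(v_i,\,h^i+a_i),\qquad 0\le i<t.
\]
The direct sum lifting of $z\in\F_2^n$ is the word $\dsum(z)\in\F_2^W$ with
$\dsum(z)_w=z_{v_0}+\dots+z_{v_t}$. The Ta-Shma code with linear base code
$\Cc_0\subseteq\F_2^n$ is $\Cc=\dsum(\Cc_0)$. Its length is $N=n\,2^{s\ell}|S|^t$.
\end{definition}

For fixed $a_i$, each step is a permutation. Hence every $(v_i,h^i)$ is uniform when $w$
is uniform. We assume from now on that, for a parameter $\lambda\in(0,1)$,
\begin{equation}\label{eq:assume}
\bias(\Cc_0)\le\lambda^2/2,\qquad\sigma_2(G)\le\lambda^2/4,\qquad\sigma_2(H)\le\lambda.
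\end{equation}

Three operators act on functions $F\colon V\times D^s\to\R$:
\[
\op R_iF=F\circ\Rot_i,\qquad
(\op HF)(v,h)=\E_{a\in S}F(v,h+a),\qquad
(\Pi F)(v,h)=\E_{h'\in D^s}F(v,h').
\]
The operator $\op R_i$ is orthogonal, and $\Pi$ is the orthogonal projection onto the
functions of $v$ alone, which we identify with $\R^n$. The difference $\Hp=\op H-\Pi$
satisfies $\Pi\Hp=0$ and $\norm{\Hp}\le\lambda$.

\subsection{Parity Sampling}\label{sec:parity}

\begin{lemma}[Ta-Shma~\cite{TS17}]\label{lem:bias}
Let $s\ge2$ and $t=rs$. Then $\bias(\dsum(z))\le(s^2\lambda^{s-2})^r$ for every non-zero
$z\in\Cc_0$.
\end{lemma}

\begin{proof}
Let $\op Z$ be multiplication by $\chi_z(v)$, and put $\op U_i=\op R_i\op Z$ and
$\op B=\op H\op U_0\op H\op U_1\cdots\op H\op U_{s-1}$. The average of
$\chi_z(v_0)\cdots\chi_z(v_t)$ over $W$ is the mean of the function
$\op Z\op B^r\mathbf 1$. So it suffices to show that $\norm{\op B}\le s^2\lambda^{s-2}$.

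Let $\op T_{ii}=\Pi$ and
$\op T_{ij}=\Pi\,\op U_i\op H\op U_{i+1}\cdots\op H\op U_{j-1}\Pi$ for $0\le i<j<s$. The
operator $\op T_{ij}$ describes a walk that starts with a uniform $h$ and applies
$\Rot_i,\dots,\Rot_{j-1}$, with steps of $H$ in between. Fix those steps of $H$. The
label read by $\Rot_k$ is then $h_k$ plus a constant, because no earlier rotation in
this walk touches coordinate $k$. The labels are therefore independent and uniform, so
$\op T_{ij}$ acts on $\R^n$ as $(\op A_G\op Z)^{j-i}$. By~\eqref{eq:assume},
\[
\norm{\op A_G\op Z\op A_G}\le\norm{\op J\op Z\op J}+2\sigma_2(G)
=\bias(z)+2\sigma_2(G)\le\lambda^2.
\]
Thus $\norm{\op T_{ij}}\le\lambda^{2\lfloor(j-i)/2\rfloor}\le\lambda^{j-i-1}$, which also
holds for $i=j$.

Now substitute $\op H=\Pi+\Hp$ in $\op B$, and group the terms by the first position $i$
and the last position $j$ at which $\Pi$ is chosen:
\[
\op B=\Hp\op U_0\cdots\Hp\op U_{s-1}+\sum_{0\le i\le j<s}
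(\Hp\op U_0\cdots\Hp\op U_{i-1})\,\op T_{ij}\op U_j\,
(\Hp\op U_{j+1}\cdots\Hp\op U_{s-1}).
\]
The first term has norm at most $\lambda^s$. Each other term has norm at most
$\lambda^i\lambda^{j-i-1}\lambda^{s-1-j}=\lambda^{s-2}$. There are
$1+s(s+1)/2\le s^2$ terms in all.
\end{proof}

\section{Decoding Ta-Shma Codes}\label{sec:decoding}

The decoder rests on two lemmas, neither of which mentions walks. We state them here and
prove them in Section~\ref{sec:lemmas}.

\begin{lemma}[Correlated Eigenvector]\label{lem:eigen}
Let $\mu\ge0$, and let $\op M$ and $\op A$ be symmetric $n\times n$ matrices such that
$|\op M(u,v)|\le\op A(u,v)$ for all $u,v$, $\op A\preceq\op I$, and
$\op A\preceq\op J+\mu\op I$. If $f_1,\dots,f_n$ $\eta$-diagonalizes $\op M$, then every
unit vector $x$ satisfies
\[
\ip{x}{\op Mx}\le\eta+\sqrt{\mu+\max_i|\ip{f_i}{x}|}\,.
\]
\end{lemma}

\begin{lemma}[Base Code]\label{lem:base}
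Let $\lambda<1$ be a power of $1/2$. For infinitely many perfect squares
$n\ge1/\lambda$, there is an explicit linear code $\Cc_0\subseteq\F_2^n$ of rate
$\Omega(\lambda^{10})$ and bias at most $\lambda^2/2$ with the following property. Given
a rational unit vector $f\in\R^n$, one can compute a list containing every $z\in\Cc_0$
with $|\ip{f}{\hat z}|\ge\lambda$, deterministically and in time polynomial in the bit
length of $f$.
\end{lemma}

\subsection{The Matrix of the Last Step}

Write a walk as $w=(p,a)$, where $a=a_{t-1}$ is its last step and $p$ is the rest. Let
$u(p,a)=v_t$ be its endpoint. Given $\tilde y\in\F_2^W$, define
\begin{equation}\label{eq:M}
\op M=n\E_{p,a,a'}\Big[\chi_{\tilde y}(p,a)\,\chi_{\tilde y}(p,a')\;
e_{u(p,a)}\,e_{u(p,a')}^{\top}\Big],
\end{equation}
where $p,a,a'$ are independent and uniform. Let $\op A$ be the same matrix with the two
signs omitted. Both matrices are symmetric, and $|\op M(u,v)|\le\op A(u,v)$.

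\begin{claim}\label{claim:value}
For every $z\in\F_2^n$ and $y=\dsum(z)$, we have
$\ip{\hat z}{\op M\hat z}\ge(1-2\Delta(\tilde y,y))^2$.
\end{claim}

\begin{proof}
We have $\chi_y(p,a)=\pm\chi_z(u(p,a))$, where the sign does not depend on $a$. Squaring
removes this sign, so
\[
\ip{\hat z}{\op M\hat z}
=\E_p\Big(\E_a\chi_{\tilde y}(p,a)\,\chi_z(u(p,a))\Big)^2
=\E_p\Big(\E_a\chi_{\tilde y}(p,a)\,\chi_y(p,a)\Big)^2
\ge\Big(\E_w\chi_{\tilde y}(w)\chi_y(w)\Big)^2.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:expand}
We have $\op A\preceq\op I$, $\op A\preceq\op J+2\lambda^2\op I$, and
$\norm{\op M}\le1$.
\end{claim}

\begin{proof}
Let $f\in\R^n$ and $F=\op R_{t-1}f$. Then $\E F^2=\E f^2$ and $\Pi F=\op A_Gf$. Since
$(v_{t-1},h^{t-1})$ is uniform,
\[
\tfrac1n\ip{f}{\op Af}=\E_p\Big(\E_af(u(p,a))\Big)^2=\E(\op HF)^2
=\E(\op A_Gf)^2+\E(\Hp F)^2.
\]
This is at most $\E f^2$, because $\norm{\op H}\le1$. It is also at most
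$(\E f)^2+(\sigma_2(G)^2+\lambda^2)\E f^2$, and $\sigma_2(G)\le\lambda$. This gives the
two bounds on $\op A$. Finally, $|\ip{f}{\op Mf}|\le\ip{|f|}{\op A|f|}\le\norm f^2$.
\end{proof}

\subsection{The Algorithm}

\begin{algo}[List Decoding]\label{alg:decode}
On input $\tilde y\in\F_2^W$:
\begin{enumerate}
\item Form the matrix $\op M$ of~\eqref{eq:M}.
\item Compute a basis $f_1,\dots,f_n$ that $\lambda$-diagonalizes $\op M$
(Fact~\ref{fact:jacobi}).
\item Run the decoder of Lemma~\ref{lem:base} on each $f_i$.
\item For each $z\in\Cc_0$ found, output $\dsum(z)$ if it is within distance
$1/2-\lambda^{1/4}$ of $\tilde y$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:decode}
Let $\Cc_0$ be the code of Lemma~\ref{lem:base}, and let $G$ and $H$
satisfy~\eqref{eq:assume}. Then Algorithm~\ref{alg:decode} outputs all codewords of
$\Cc$ within distance $1/2-\lambda^{1/4}$ of $\tilde y$, and it runs in time $N^{O(1)}$.
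\end{theorem}

\begin{proof}
Let $\dsum(z)$ be such a codeword, with $z\in\Cc_0$. Claim~\ref{claim:value} gives
$\ip{\hat z}{\op M\hat z}\ge4\sqrt\lambda$. If $|\ip{f_i}{\hat z}|<\lambda$ for all $i$,
then Claim~\ref{claim:expand} and Lemma~\ref{lem:eigen} give
\[
\ip{\hat z}{\op M\hat z}\le\lambda+\sqrt{2\lambda^2+\lambda}<3\sqrt\lambda,
\]
a contradiction. So step~3 finds $z$. Each step takes time polynomial in $N$ and
$1/\lambda$, and $1/\lambda\le n\le N$.
\end{proof}

\section{Proving the Two Decoding Lemmas}\label{sec:lemmas}

\subsection{Eigenvectors of a Signed Expander}

\begin{proof}[Proof of Lemma~\ref{lem:eigen}]
Put $c_i=\ip{f_i}{x}$ and $\op X=\sum_ic_i^2f_if_i^\top$. The matrix $\op X$ is PSD with
trace $1$, and $\norm{\op X}_F=(\sum_ic_i^4)^{1/2}\le\max_i|c_i|$. Expand $x$ in the
basis. By Cauchy--Schwarz the off-diagonal terms contribute at most $\eta$, so
\[
\ip{x}{\op Mx}-\eta\le\sum_ic_i^2\ip{f_i}{\op Mf_i}=\tr(\op M\op X)
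\le\sum_{u,v}\op A(u,v)\,|\op X(u,v)|.
\]
Define the unit vector $\rho$ by $\rho_u=\sqrt{\op X(u,u)}$, and note that
$|\op X(u,v)|\le\rho_u\rho_v$. Let
\[
\op Y(u,v)=\frac{\op X(u,v)^2}{\rho_u\rho_v},
\]
with $0/0=0$. The matrix $\op Y$ is PSD by the Schur product theorem. It has trace $1$,
and $0\le\op Y(u,v)\le|\op X(u,v)|$. Since
$|\op X(u,v)|=\sqrt{\rho_u\rho_v}\sqrt{\op Y(u,v)}$, Cauchy--Schwarz and the two bounds
on $\op A$ yield
\begin{align*}
\Big(\sum_{u,v}\op A(u,v)\,|\op X(u,v)|\Big)^2
&\le\ip{\rho}{\op A\rho}\cdot\tr(\op A\op Y)\le\tr\big((\op J+\mu\op I)\op Y\big)\\
&\le\mu+\frac1n\sum_{u,v}|\op X(u,v)|\le\mu+\norm{\op X}_F.\qedhere
\end{align*}
\end{proof}

\subsection{The Base Code}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Put $\delta=\lambda^2/4$. Take any even $b$ with $q=2^b\ge\delta^{-3}$, and let $m$ be
the least power of $4$ that is at least $4b/\delta^2$. Fact~\ref{fact:inner} gives an
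$\F_2$-linear map $\psi\colon\F_q\to\F_2^m$ with $\bias(\psi(c))\le\delta$ for all
$c\ne0$. Let $K=\delta^3q$. Encode a polynomial $Q$ of degree less than $K$ over $\F_q$
as
\[
z=\big(\psi(Q(\alpha))\big)_{\alpha\in\F_q}.
\]
The length $n=qm$ is a perfect square. A non-zero $Q$ has fewer than $K$ roots, so
$\bias(z)\le K/q+\delta\le\lambda^2/2$. In particular the encoding is injective, and its
rate is $Kb/n\ge\delta^5/16=\Omega(\lambda^{10})$.

To decode, split $f$ into blocks $f_\alpha\in\R^m$. Give the symbol $c$ the score
$\ip{f_\alpha}{\widehat{\psi(c)}}^2$ in block $\alpha$, and let $\Ll_\alpha$ consist of
the $1/\delta$ symbols with the highest scores. Apply Sudan's algorithm
(Fact~\ref{fact:sudan}) to the $T=q/\delta$ points $(\alpha,c)$ with $c\in\Ll_\alpha$.
It finds every $Q$ that passes through at least $2\sqrt{KT}=2\delta q$ of these points.

The Gram matrix of the vectors $\widehat{\psi(c)}$, $c\in\Ll_\alpha$, has unit diagonal
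and all other entries at most $\delta$ in absolute value. Its norm is thus at most $2$,
so the scores in $\Ll_\alpha$ sum to at most $2\norm{f_\alpha}^2$. Consequently every
symbol outside $\Ll_\alpha$ has score at most $2\delta\norm{f_\alpha}^2$.

Now suppose that $z$ encodes $Q$ and $|\ip{f}{\hat z}|\ge\lambda$. Let $\theta$ be the
fraction of blocks with $Q(\alpha)\in\Ll_\alpha$. Set $\kappa_\alpha=1$ for these blocks
and $\kappa_\alpha=\sqrt{2\delta}$ for the others. As $\sum_\alpha\norm{f_\alpha}^2=1$,
\[
4\delta=\lambda^2\le\ip{f}{\hat z}^2
\le\frac1q\Big(\sum_\alpha\kappa_\alpha\norm{f_\alpha}\Big)^2
\le\E_\alpha\kappa_\alpha^2\le\theta+2\delta.
\]
Hence $\theta\ge2\delta$, and $Q$ is found.
\end{proof}

\section{Choosing Parameters}\label{sec:parameters}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Write $L=\log(1/\eps)$, and set
\[
\nu=\lfloor L/s^2\rfloor,\qquad\lambda=2^{-\nu},\qquad
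r=\Big\lceil\frac{L}{(s-4)\nu}\Big\rceil,\qquad t=rs.
\]
The hypothesis on $s$ gives $\nu\ge s\log s$. In particular $\lambda\le1/s$ and
$\log\nu=O(\nu/s)$.

\medskip\noindent\textbf{The ingredients.}\enspace
Take $\Cc_0$ from Lemma~\ref{lem:base}. Take $G$ from Fact~\ref{fact:outer} with
$\sigma_2(G)\le\lambda^2/4$, so that $\ell=O(\nu)$. Take $H$ from Fact~\ref{fact:aghp}
with $\sigma_2(H)\le\lambda$, so that
\begin{equation}\label{eq:degree}
\log|S|\le2\nu+O(\log(s\ell))\le(2+O(1/s))\,\nu.
\end{equation}
Then~\eqref{eq:assume} holds, and $\Cc=\dsum(\Cc_0)$ is explicit. Infinitely many $n$
are available, and hence infinitely many $N$.

\medskip\noindent\textbf{Bias.}\enspace
By Lemma~\ref{lem:bias}, every non-zero $z\in\Cc_0$ has
$\bias(\dsum(z))\le\lambda^{(s-4)r}\le\eps$. So $\Cc$ is $\eps$-balanced and has the
same dimension as $\Cc_0$.

\medskip\noindent\textbf{Rate.}\enspace
We have $t\le(1+O(1/s))L/\nu+s$ and $s\nu\le L/s$. Therefore
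\[
\log\frac{N}{\dim\Cc}=\log\frac{n}{\dim\Cc_0}+s\ell+t\log|S|
\le O(s\nu)+(2+O(1/s))L\le(2+O(1/s))L.
\]

\medskip\noindent\textbf{Decoding.}\enspace
Apply Theorem~\ref{thm:decode}, and note that $\lambda^{1/4}\le2\eps^{1/(4s^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\log(1/\eps)$ and $s=\lfloor(L/\log L)^{1/3}\rfloor$. For small $\eps$ we have
$s\ge8$ and $s^3\log s\le L/3$. Theorem~\ref{thm:list} then gives (i) and (ii). Its
decoding radius is at least $1/2-2^{1-L^{1/3}/4}$, which exceeds $3/8$ for small $\eps$.
Half the minimum distance of an $\eps$-balanced code is at most $(1+\eps)/4\le3/8$. So
the transmitted codeword is on the list, and it is the entry closest to $\tilde y$.
\end{proof}

\begin{remark}[The modified walks]
In~\cite{JQST20}, step $i$ adds $a_i\in S$ before the rotation and a second generator
$b_i\in S$ after it. Both theorems hold for this variant too. Indeed, the bijection
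\[
(v_0,h^0,a_0,b_0,\dots,a_{t-1},b_{t-1})\mapsto
\big(v_0,\;h^0+b_{t-1},\;(b_{t-1},a_0),\;(b_0,a_1),\dots,(b_{t-2},a_{t-1})\big)
\]
turns a modified walk into a walk of Definition~\ref{def:code} with inner graph $H^2$
and the same vertices $v_0,\dots,v_t$. Here a pair of generators stands for its sum.
Choosing $\sigma_2(H)\le\sqrt\lambda$ gives $\sigma_2(H^2)\le\lambda$, and the degree of
$H^2$ is at most $(2s\ell)^4/\lambda^2$, which still satisfies~\eqref{eq:degree}.
\end{remark}

\appendix

\section{Explicit Structures}\label{app:explicit}

The first three facts are the published results that we use.

\begin{fact}[{\cite{GG81}; see \cite[Theorem~8.2]{HLW06}}]\label{fact:outer}
Let $n=k^2$. Consider the $8$-regular graph on $\mathbb Z_k^2$ given by the permutations
taking $(x,y)$ to $(x+2y,y)$, $(x+2y+1,y)$, $(x,y+2x)$ and $(x,y+2x+1)$, together with
their inverses. It has $\sigma_2\le5\sqrt2/8<0.9$.
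\end{fact}

The $j$-th power of this graph is an outer graph with $\ell=3j$ and $\sigma_2\le0.9^j$.
Its labels are the words of length $j$ in the eight permutations, identified arbitrarily
with $\F_2^{3j}$. The map $\varphi$ reverses a word and inverts its letters.

\begin{fact}[\cite{AGHP92}]\label{fact:aghp}
For $k\ge1$ and $\lambda\in(0,1)$, one can compute in time $\poly(k/\lambda)$ a multiset
$S\subseteq\F_2^k$ with $|S|\le(2k/\lambda)^2$ such that
$|\E_{a\in S}(-1)^{a\cdot x}|\le\lambda$ for all $x\ne0$. Equivalently, the Cayley graph
of $S$ has $\sigma_2\le\lambda$.
\end{fact}

\begin{fact}[\cite{Sud97}; see also \cite{GS99}]\label{fact:sudan}
Let $1\le K\le T$. Given $T$ distinct points of $\F_q^2$, whose first coordinates may
repeat, one can list all polynomials of degree less than $K$ that pass through at least
$2\sqrt{KT}$ of them, deterministically and in time $\poly(q)$.
\end{fact}

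The inner code comes from the usual method of conditional expectations.

\begin{fact}\label{fact:inner}
If $m\ge4b/\delta^2$, then a linear map $\psi\colon\F_2^b\to\F_2^m$ with
$\bias(\psi(c))\le\delta$ for all $c\ne0$ can be found deterministically in time
$\poly(2^b,m)$.
\end{fact}

\begin{proof}
Choose the $m$ coordinates of $\psi$ as independent uniform linear forms. By Hoeffding's
inequality, the expected number of non-zero $c$ with $\bias(\psi(c))>\delta$ is at most
$2^{b+1}e^{-\delta^2m/2}<1$. After some of the forms are fixed, this expectation is a
sum of binomial tail probabilities, which can be computed exactly. Fix the forms one at
a time, trying all $2^b$ choices, so that the expectation never increases.
\end{proof}

\section{Diagonalization in Rational Arithmetic}\label{app:jacobi}

This is Jacobi's classical method, with rational rotations.

\begin{fact}\label{fact:jacobi}
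Given a rational symmetric $n\times n$ matrix $\op M$ with $\norm{\op M}\le1$ and a
rational $\eta\in(0,1)$, one can compute a rational orthonormal basis that
$\eta$-diagonalizes $\op M$, deterministically and in time polynomial in $1/\eta$ and
the input length.
\end{fact}

\begin{proof}
Start from the standard basis. Write $B_{ij}=\ip{f_i}{\op Mf_j}$ and
$\Phi=\sum_{i\ne j}B_{ij}^2$, so that $\Phi\le n$. While $\Phi>\eta^2$, pick $i\ne j$
with $|B_{ij}|>\eta/n$, and rotate $f_i,f_j$ in their plane by an angle
$\theta=2\arctan\tau$ with $\tau\in[0,1]$. This preserves $B_{ik}^2+B_{jk}^2$ for every
other $k$, so $\Phi$ changes by twice the change in $B_{ij}^2$.

The new value of $B_{ij}$ is a $2$-Lipschitz function of $\theta$, hence a $4$-Lipschitz
function of $\tau$. It takes opposite values at $\tau=0$ and $\tau=1$, so it has a zero.
Let $R=\lceil4n/\eta\rceil$ and try all multiples $\tau$ of $1/R$. One of them gives
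$|B_{ij}|\le2/R\le\eta/(2n)$, which lowers $\Phi$ by at least $\eta^2/n^2$. The process
therefore stops after at most $n^3/\eta^2$ rotations.

The numbers $\cos\theta=(1-\tau^2)/(1+\tau^2)$ and $\sin\theta=2\tau/(1+\tau^2)$ have a
common denominator at most $2R^2$. So each rotation adds $O(\log R)$ bits to the common
denominator of the basis.
\end{proof}

\end{document}
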